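\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tl}{\tilde}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Trigonometric reflection algebras of type AIII]{Trigonometric reflection algebras of type AIII and their finite-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible integrable finite-dimensional representations of Sklyanin's reflection algebra for the trigonometric R-matrix of $\gl_N$. The boundary matrix may be non-diagonal, as it is for the twisted quantum loop algebras of type AIII. The representations are described by $N-1$ Drinfeld polynomials and at most two scalars, and each of them is obtained by fusion from a scalar solution of the reflection equation.
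\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The reflection equation of Cherednik \cite{Ch} and Sklyanin \cite{Sk} describes integrable systems with a boundary. Its operator-valued solutions are the modules over a reflection algebra. To list the irreducible solutions is therefore to classify simple modules.

For the rational R-matrix of $\gl_N$ this was done by Molev and Ragoucy \cite{MR}. Lu \cite{Lu} studied the super case, with the parities and the signs of the boundary matrix placed in any order. He cuts a highest weight module down from both ends to modules of rank 1, and he builds modules by tensoring with one-dimensional ones. When the signs change only once along the chosen order, the rank 1 conditions suffice. He also relates these algebras to degenerate affine Hecke algebras of type BC. For other twisted Yangians see \cite{Mo,GRW} and the recent papers \cite{Lu26,SSX,SY}.

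For the trigonometric R-matrix, the reflection algebra maps onto coideal subalgebras of the quantum loop algebra, attached to affine symmetric pairs of type AIII \cite{Ko,CGM,RV}. Much less is known about their representations. For $N=2$ one meets the $q$-Onsager algebra and its augmented version, which were treated by Ito and Terwilliger \cite{IT}. Gow and Molev \cite{GM} settled type AII, which belongs to a different reflection equation. In type AIII, Chen, Guay and Ma \cite{CGM} produced modules from affine Hecke algebras, and Su and Wang \cite{SW} produced them from equivariant K-theory in a quasi-split case. We know of no classification for $N\ge3$. The difficulty is that the boundary matrix is not diagonal. The Cartan subalgebra of $U_q(\gl_N)$ then does not act, and there are no highest weights to start from.

In this paper we solve the problem for integrable modules and all $N$. The boundary is specified by a decomposition $N=l+p+m$ and two eigenvalues $\ka_\pm$. The case $l=0$ is that of \cite{CGM}, and $m=0$ gives the diagonal boundaries. By Theorem \ref{thm:main}, the irreducible modules correspond, up to a scalar series, to the tuples of rational functions
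\[
r_i(u)=\frac{P_i(q^{-1}u+qu^{-1})}{P_i(qu+q^{-1}u^{-1})}
\Big(\frac{u(u-y_1)}{1-y_1u}\Big)^{\delta_{i,m}}
\Big(\frac{u(u-y_2)}{1-y_2u}\Big)^{\delta_{i,m+l}},\qquad 1\le i<N.
\]
Here the $P_i$ are monic polynomials and $y_1,y_2\in\C^\times$, with $y_1y_2\in(\ka_-/\ka_+)q^{l+2\Z}$ if $m>0$.

The method is that of \cite{Lu,MR}, preceded by two steps that make it applicable. First, Schur--Weyl duality with the Hecke algebra of type B lets us replace a finite-dimensional module without weights by an infinite-dimensional module with weights. Second, we reorder the basis of $\C^N$ so that each of the two scalars is seen at a single node. The reduction to rank 1 then gives conditions which are also sufficient.

Several ingredients have earlier sources. Verma modules have been used in place of non-diagonal boundaries in \cite{ILZ,LV,CGS}. The reduction in Lemma \ref{lem:red} is the step of the nested Bethe ansatz \cite{BR}. The irreducibility argument in rank 1 follows Tarasov and Molev \cite{Ta,Mo}, as does \cite[\S5]{Lu}.

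The theorem has the following limits. We assume that $q$ is not a root of unity and that $\ka_+/\ka_-\notin q^{2\Z}$. The second condition holds for the usual Hecke parameters $\ka_+=q^k$, $\ka_-=-q^{-k}$. Integrability (Definition \ref{def:int}) is a condition on the leading coefficients of the reflection matrix, and finite-dimensional modules violating it are not classified here. We work in the R-matrix presentation throughout.

Section \ref{sec:alg} introduces the algebra and its integrable modules. Section \ref{sec:hw} develops the highest weight theory, and Section \ref{sec:rk1} treats rank 1. Section \ref{sec:hecke} carries out the transfer through the Hecke algebra. The classification is proved in Section \ref{sec:main}.

\section{Trigonometric reflection algebra}\label{sec:alg}
We work over $\C$. Fix $q\in\C^\times$, not a root of unity, and put $\eta=q-q^{-1}$.

\subsection{R-matrix and L-operators}
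Let $V=\C^N$ have basis $e_1,\dots,e_N$. Define $T\in\End(V\otimes V)$ by
\[
T(e_i\otimes e_j)=\begin{cases}q\,e_i\otimes e_i,& i=j,\\ e_j\otimes e_i,& i<j,\\ e_j\otimes e_i+\eta\,e_i\otimes e_j,& i>j.\end{cases}
\]
This matrix is symmetric and $T^2=\eta T+1$. Put
\[
R(u)=T-uT^{-1}=(1-u)T+u\eta .
\]
The image of $R(q^2)$ is the space $\Lambda^2V$ spanned by the vectors $e_i\wedge e_j=e_i\otimes e_j-q^{-1}e_j\otimes e_i$, $i<j$.

Let $L$ be a weight module over $U_q(\gl_N)$ and $z\in\C^\times$. The evaluation module $L(z)$ is given by the L-operator
\[
\sigma(u)=\sigma^+-uz\sigma^-\colon V\otimes L\to L\otimes V,\qquad \sigma(u)(e_j\otimes x)=\sum_i t_{ij}(u)x\otimes e_i .
\]
The matrix $\sigma^+$ is upper triangular with diagonal entries $K_i$. The matrix $\sigma^-$ is lower triangular with diagonal entries $K_i^{-1}$. The entry $t_{ij}$ has weight $\ep_j-\ep_i$. With $\Sigma(u,v)=\sigma_{12}(u)\sigma_{23}(v)$, the defining relations read
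\begin{equation}\label{RLL}
R(u/v)\Sigma(u,v)=\Sigma(v,u)R(u/v).
\end{equation}
For $L=V$ one has $\sigma(u)=R(uz)$. By the fusion procedure, the L-operator of $(\Lambda^iV)(z)$ is, up to a scalar factor, a restriction of that of a tensor product of $i$ modules $V(z_j)$. See \cite{CP,GM} for these standard facts.

\subsection{Definition and basic properties}
\begin{dfn}[\cite{Sk}]
A module over the \emph{reflection algebra} of $V$ is a vector space $M$ with a series $B(u)=\sum_{i,j}E_{ij}\otimes b_{ij}(u)\in\End(V\otimes M)[[u]]$ such that
\begin{equation}\label{RE}
R(u/v)G(u,v)=G(v,u)R(u/v),\qquad G(u,v)=B(u)R(uv)B(v).
\end{equation}
This is an identity on $V\otimes V\otimes M$, with $B$ acting on the last two factors.
\end{dfn}

Multiplying $B(u)$ by a scalar series preserves \eqref{RE}. The \emph{trivial module} is $M=\C$ with $B(u)=1$. Put $X=B(0)$. Setting $u=0$ in \eqref{RE} gives
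\begin{equation}\label{RE0}
TXT\,B(v)=B(v)\,TXT .
\end{equation}
A pair $(M,X)$ with $TXTX=XTXT$ will be called a \emph{constant module}. By \cite{IO}, every constant module and every $\xi\in\C^\times$ give a solution of \eqref{RE}, namely
\begin{equation}\label{bax}
B(u)=f_\xi(X),\qquad f_\xi(x)=\frac{x-\xi u}{1-ux/\xi}.
\end{equation}

For a module $M$, define $L(z)\otimes M$ by
\begin{equation}\label{tens}
B_{L(z)\otimes M}(u)=-\frac zu\,\sigma(1/u)^{-1}B(u)\sigma(u)=(\sigma^--uz^{-1}\sigma^+)^{-1}B(u)(\sigma^+-uz\sigma^-).
\end{equation}
Relation \eqref{RLL} gives
\begin{equation}\label{Gtens}
G_{L(z)\otimes M}(u,v)=\frac{z^2}{uv}\,\Sigma(1/v,1/u)^{-1}G_M(u,v)\Sigma(u,v),
\end{equation}
and therefore \eqref{RE} holds. For $L=V$, the operator \eqref{tens} is $R(u/z)B(u)R(uz)$ up to a scalar series with constant term 1.

At $u=0$, formula \eqref{tens} defines the tensor product $L\otimes E$ of $L$ with a constant module $E$. For $L=V$ its operator is $TXT$. The operator $(\sigma^-)^{-1}\sigma^+$ makes $L$ itself a constant module, and we call it the \emph{canonical} operator of $L$.

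\subsection{Integrable modules}\label{sec:int}
Fix $l,m\ge0$ and $p\ge1$ with $N=l+p+m\ge2$, and put $n=p+m$. Write $V=V^0\oplus V^+\oplus V^-$, where the summands are spanned by the first $l$, the next $p$ and the last $m$ basis vectors. Put $W=V^+\oplus V^-$. Fix $\ka_\pm\in\C^\times$ with
\begin{equation}\label{nonres}
\ka_+/\ka_-\notin q^{2\Z}.
\end{equation}
Number the basis of $W$ from $1$ to $n$, and put $i'=n+1-i$ and $k=\min(p,m)$. Let $\ka=\ka_+$ if $p\ge m$, and $\ka=\ka_-$ otherwise. The matrix
\[
X_0=\sum_{i\le k}\big(E_{ii'}-\ka_+\ka_-E_{i'i}+(\ka_++\ka_-)E_{i'i'}\big)+\ka\sum_{k<i\le n-k}E_{ii}
\]
defines a one-dimensional constant module $\C_{X_0}$ for $W$ \cite{NDS,Mu}. Its eigenvalues are $\ka_+$ and $\ka_-$, with multiplicities $p$ and $m$. The boundary matrices of type AIII are $K(u)=f_\xi(0\oplus X_0)$; see \cite{RV}.

Let $\cC$ be the category of finite direct sums of direct summands of the constant modules $W^{\otimes j}\otimes\C_{X_0}$, $j\ge0$.

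\begin{dfn}\label{def:int}
A finite-dimensional module $M$ is \emph{polynomial} if the following hold.
\begin{enumerate}
\item[(a)] $B(0)=0\oplus X$ on $(V^0\otimes M)\oplus(W\otimes M)$, and $(M,X)\in\cC$.
\item[(b)] $M$ has a $\Z^l$-grading in which $b_{ij}(u)$ has degree $\ep_j-\ep_i$, where $\ep_i=0$ for $i>l$.
\item[(c)] The $V^0\times V^0$ block $X^0$ of the coefficient of $u$ in $B(u)$ is invertible.
\end{enumerate}
It is \emph{integrable} if it becomes polynomial when $B(u)$ is multiplied by a power of $q^2$. Two modules are \emph{almost isomorphic} if they become isomorphic after one of them is multiplied by a scalar series with constant term in $q^{2\Z}$.
\end{dfn}

For $l=0$ only condition (a) remains. Submodules are taken to be graded, and gradings are considered up to a shift. This loses nothing: a finite-dimensional graded module is irreducible if and only if it is graded irreducible, and its grading is then unique up to a shift \cite{GG}.

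\begin{lem}\label{lem:closed}
Suppose that $B(0)=0\oplus X$. Regard $V\otimes M$ as a constant module for $W$, namely as the direct sum of $W\otimes M$ and $l$ copies of $M$. Then the coefficients of $B(u)$ are endomorphisms of this constant module. Moreover, conditions \textup{(a)--(c)} pass from $M$ to $V(z)\otimes M$.
\end{lem}
\begin{proof}
By the definition of $T$, the operator $T(0\oplus X)T$ vanishes on $V^0\otimes V\otimes M$. It equals $X$ on $W\otimes V^0\otimes M$ and $TXT$ on $W\otimes W\otimes M$. So the first claim is \eqref{RE0}, and (a) passes to $V(z)\otimes M$. Condition (b) is clear. The block in (c) becomes $X^0$ on $V^0\otimes W\otimes M$ and $TX^0T$ on $V^0\otimes V^0\otimes M$, so it is invertible.
\end{proof}

The same computation shows that $0\oplus X$ is a constant module for $V$ whenever $X$ is one for $W$. Thus $K(u)$ defines a polynomial module $\C_K$, and every $V(z_1)\otimes\dots\otimes V(z_j)\otimes\C_K$ is polynomial.

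\begin{lem}\label{lem:rot}
Let $J(u)$ act as $u$ on $V^-$ and as $1$ on $V^0\oplus V^+$. Then $\widehat B(u)=J(u)B(u)J(u)$ satisfies \eqref{RE} for the basis of $V$ ordered as $V^-,V^0,V^+$. The resulting operation $M\mapsto\widehat M$ commutes with $V(z)\otimes-$ up to isomorphism.
\end{lem}
\begin{proof}
Consider $(J(v)\otimes J(u))^{-1}R(u/v)(J(u)\otimes J(v))$. Let exactly one of $e_i,e_j$ lie in $V^-$. On the span of $e_i\otimes e_j$ and $e_j\otimes e_i$, the two diagonal entries $\eta u/v$ and $\eta$ of $R(u/v)$ are interchanged. Nothing else changes. This is the R-matrix for the new order. Since $\widehat B(u)=J(1/u)^{-1}B(u)J(u)$, both claims follow by conjugation.
\end{proof}

We call $\widehat M$ the \emph{rotation} of $M$.

\section{Highest weight representations}\label{sec:hw}
Let $\cO$ be the category of $\Z^N$-graded modules in which $b_{ij}(u)$ has degree $\ep_j-\ep_i$, the weight spaces are finite-dimensional, and the weights lie below finitely many weights in the dominance order. Thus $b_{ij}$ raises weights when $i>j$. We put $\alpha_i=\ep_i-\ep_{i+1}$.

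\subsection{Reduction lemmas}
Write $V=\C e_1\oplus V'$ and, accordingly,
\[
B(u)=\begin{pmatrix}A(u)&F(u)\\E(u)&D(u)\end{pmatrix}.
\]
For $M\in\cO$, let $M^0$ be the sum of the weight spaces with the largest first coordinate. It is killed by $E$ and is stable under $A$ and $D$.

Put $x=u/v$ and $w=uv$. The operator $R(x)$ acts on $e_1\otimes e_1$ as $q-x/q$. On $(e_1\otimes V')\oplus(V'\otimes e_1)$ it is the matrix $\left(\begin{smallmatrix}x\eta&1-x\\1-x&\eta\end{smallmatrix}\right)$. On $V'\otimes V'$ it is the R-matrix of $V'$.

\begin{lem}\label{lem:tri}
Let $S^0\subset M^0$ be a subspace stable under $A$ and $D$. Let $S^k$ be spanned by the products of $k$ coefficients of entries of $F$, applied to $S^0$. Then $\sum_kS^k$ is a submodule.
\end{lem}
\begin{proof}
The component of \eqref{RE} from $V'\otimes e_1$ to $e_1\otimes e_1$ expresses $(1-x)(q-w/q)A(v)F(u)$ through products of the types $FA$ and $FD$. The component from $V'\otimes V'$ to $V'\otimes e_1$ expresses $(1-x)(1-w)D(u)F(v)$ through products of the types $AF$ and $FD$. The component from $e_1\otimes V'$ to $V'\otimes e_1$ is
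\begin{multline}\label{EF}
(1-x)\big(w\eta D(u)D(v)+(q-w/q)E(u)F(v)\big)+\eta(1-w)A(u)D(v)\\
=x\eta(1-w)A(v)D(u)+(1-x)\big(\eta A(v)A(u)+F(v)R(w)E(u)\big).
\end{multline}
Multiplication by a nonzero polynomial is injective on power series with coefficients in any quotient space of $M$. So induction on $k$ shows that $A$ and $D$ preserve $S^k$, and that $E$ maps $S^k$ to $S^{k-1}$.
\end{proof}

\begin{lem}\label{lem:red}
On $M^0$ the series $A(u)$ commutes with $A(v)$ and $D(v)$. Put
\begin{equation}\label{red}
\widetilde D(u)=D(u)-\frac{\eta/q}{1-u^2/q^2}A(u),\qquad B^{\red}(u)=\frac{1-u^2}{q^{-2}-u^2}\,\widetilde D(qu).
\end{equation}
Then $B^\red(u)$ makes $M^0$ a module $M^\red$ over the reflection algebra of $V'$.
\end{lem}
\begin{proof}
The first claim is given by the components of \eqref{RE} from $e_1\otimes e_1$ to itself and from $V'\otimes e_1$ to itself. On $M^0$, equation \eqref{EF} becomes
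\begin{equation}\label{EF0}
(q-w/q)E(u)F(v)=\eta A(u)A(v)-w\eta D(u)D(v)+\eta(1-w)Z,
\end{equation}
where
\[
Z=\frac{xA(v)D(u)-A(u)D(v)}{1-x}
\]
is symmetric in $u$ and $v$.

The block of $G(u,v)$ from $V'\otimes V'\otimes M^0$ to itself is $D(u)R(w)D(v)+\eta E(u)F(v)$. It satisfies the first identity of \eqref{RE}, because $R(x)$ preserves $V'\otimes V'$ and its complement. By \eqref{EF0}, with $w'=w/q^2$, this block equals
\[
\frac{q^2(1-w)}{q^2-w}\Big(D(u)R(w')D(v)+\frac{\eta^2}{q}Z\Big)+\frac{q\eta^2}{q^2-w}A(u)A(v).
\]
Consequently
\begin{equation}\label{defect}
R(x)D(u)R(w')D(v)-D(v)R(w')D(u)R(x)=-\frac{\eta^2}{q}\big[T,\;xA(v)D(u)-A(u)D(v)\big].
\end{equation}
For any operator $Y$ we have
\[
R(x)YR(w')-R(w')YR(x)=\eta(w'-x)[T,Y],\qquad [R(x)R(w'),Y]=\eta(1-xw')[T,Y].
\]
Here $w'-x=-x(1-v^2/q^2)$ and $1-xw'=1-u^2/q^2$. So replacing $D$ by $\widetilde D$ on the left of \eqref{defect} adds exactly the negative of the right side. Hence $\widetilde D(qu)$ satisfies \eqref{RE}.
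\end{proof}

\begin{lem}\label{lem:fus}
Let $u=q^2v$. Then $G(v,u)$ preserves $(e_1\wedge V')\otimes M^0\cong V'\otimes M^0$, and acts on it as $-q(1-uv)A(v)\widetilde D(u)$.
\end{lem}
\begin{proof}
By \eqref{RE}, the operator $G(v,u)$ preserves $\Lambda^2V\otimes M$. By weights it preserves the stated subspace. On a vector of that subspace, the component of the result in $V'\otimes e_1\otimes M^0$ is given by
\[
(1-uv)A(v)D(u)-q^{-1}\eta A(v)A(u)=(1-uv)A(v)\widetilde D(u).\qedhere
\]
\end{proof}

\subsection{Highest weights}
A \emph{highest weight vector} of $M\in\cO$ is a vector $\zeta$ that spans a weight space $M_\la$, with all other weights of $M$ below $\la$. Then $b_{ii}(u)\zeta=\mu_i(u)\zeta$ for some series $\mu_i(u)$. Define
\begin{equation}\label{mut}
\tl\mu_1=\mu_1,\qquad \tl\mu_{i+1}=\tl\mu_i+\frac{q^{2i}-u^2}{1-u^2}(\mu_{i+1}-\mu_i),\qquad r_i(u)=\frac{\tl\mu_i(q^iu)}{\tl\mu_{i+1}(q^iu)},
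\end{equation}
where $r_i$ is defined when $\tl\mu_{i+1}\ne0$. We can rewrite \eqref{red} as
\[
B^\red(u)=A(qu)+\frac{q^2-q^2u^2}{1-q^2u^2}\big(D(qu)-A(qu)\big).
\]
It follows that the series \eqref{mut} of $M^\red$ are $\tl\mu_2(qu),\dots,\tl\mu_N(qu)$, and that its ratios are $r_2,\dots,r_{N-1}$.

\begin{thm}\label{thm:hw}
An irreducible module $M\in\cO$ has a highest weight vector. It is determined up to isomorphism by $\tl\mu_1,\dots,\tl\mu_N$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:tri}, the space $M^0$ is irreducible under $A$ and $D$, and $M$ is spanned by products of entries of $F$ applied to $M^0$. By Schur's lemma, $A(u)$ is a scalar on $M^0$. Hence $M^\red$ is irreducible, and the first claim follows by induction on $N$.

Let $M_1$ and $M_2$ have the same series. By induction there is an isomorphism $M_1^0\to M_2^0$ commuting with $A$ and $D$. By Lemma \ref{lem:tri}, its graph generates a proper submodule of $M_1\oplus M_2$. This submodule projects onto both summands, so $M_1\cong M_2$.
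\end{proof}

\begin{lem}\label{lem:corner}
Let $M$ have a highest weight vector, of weight $\la$.
\begin{enumerate}
\item For $k\le N$, the upper left $k\times k$ block of $B(u)$ makes the sum of the spaces $M_\nu$, $\nu\in\la+\sum_{i<k}\Z\alpha_i$, a module over the reflection algebra of $\C^k$. Its series are $\tl\mu_1,\dots,\tl\mu_k$.
\item If $B(0)$ is invertible, then $\tl\mu_i(0)\ne0$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The tensor product of $\C^k$ with this subspace is a sum of weight spaces of $V\otimes M$, so $B(u)$ preserves it. Also $T$ preserves $\C^k\otimes\C^k$.

(2) The operator $G(0,0)=XTX$ is invertible. By Lemma \ref{lem:fus}, so are $A(0)$ and $B^\red(0)$ on $M^0$. Now use induction on $N$.
\end{proof}

\subsection{Tensor product of representations}
For $y\in\C$ and a monic polynomial $P$, put
\[
\chi_y(u)=\frac{y-u}{1-yu},\qquad Y_P(u)=\frac{P(q^{-1}u+qu^{-1})}{P(qu+q^{-1}u^{-1})}.
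\]
We have $\chi_0=-u$, $\chi_{\pm1}=\pm1$ and $\chi_y\chi_{1/y}=1$. Also
\begin{equation}\label{chiY}
\chi_{qt}\chi_{q/t}=Y_P\qquad\text{for } P(x)=x-t-t^{-1}.
\end{equation}
By telescoping, $\chi_y\chi_{y'}$ is of the form $Y_P$ whenever $yy'=q^{2d}$ with $d\in\Z_{\ge0}$.

\begin{prop}\label{prop:tens}
Let $M$ have a highest weight vector, with all $\tl\mu_i\ne0$. Let $L$ be a highest weight $U_q(\gl_N)$-module, and let $a_i$ be the eigenvalue of $K_i^2$ on its highest vector. In passing from $M$ to $L(z)\otimes M$, the series $\tl\mu_i$ is multiplied by a series with constant term $a_i$, and $r_i$ is multiplied by
\[
\chi_{a_i/(q^iz)}\;\chi_{q^iz/a_{i+1}} .
\]
\end{prop}
\begin{proof}
We may replace $M$ by its irreducible subquotient containing the highest weight vector. Let $L^0$ be defined like $M^0$. Then $t_{11}(u)$ is a scalar on $L^0$, and the block $\sigma'(u)$ of $\sigma(u)$ on $V'\otimes L^0$ is the L-operator of $L^0(z)$. On $L^0\otimes M^0$, the series $A(u)$ is multiplied by $-(z/u)\,t_{11}(u)/t_{11}(1/u)$.

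Let $u=q^2v$. By \eqref{RLL}, the operator $\Sigma(v,u)$ preserves $\Lambda^2V$. Taking the component in $L^0\otimes e_1\otimes V'$, we see that it acts on $(e_1\wedge V')\otimes L^0$ as $t_{11}(v)\sigma'(u)$. In the same way $\Sigma(1/u,1/v)$ acts as $t_{11}(1/u)\sigma'(1/v)$. Substitute this and Lemma \ref{lem:fus} into \eqref{Gtens}, and cancel $A(v)$. The result is
\[
B^\red_{L(z)\otimes M}(u)=\frac{t_{11}(q/u)}{q^2\,t_{11}(1/(qu))}\,B_{L^0(qz)\otimes M^\red}(u).
\]
The scalar factor has constant term 1. It follows that $r_1$ is multiplied by
\[
\frac{t_{11}(qu)\,t_{22}(q/u)}{t_{11}(q/u)\,t_{22}(qu)}=\chi_{a_1/(qz)}\,\chi_{qz/a_2},
\]
where $t_{ii}(u)=K_i-uzK_i^{-1}$ is evaluated on the highest vector. The remaining claims follow by induction on $N$.
\end{proof}

Taking $M$ trivial, we see that $\tl\mu_i(0)=a_i$ whenever $B(0)$ is a canonical operator.

\section{Classification in rank 1}\label{sec:rk1}
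In this section $N=2$ and $r=r_1$. We prove the following.

\begin{prop}\label{prop:rk1}
Let $M\in\cO$ be irreducible with $\tl\mu_1,\tl\mu_2\neq0$. Suppose that $r$ vanishes at $u=0$ to order $e\in\{0,1,2\}$.
\begin{enumerate}
\item If $M$ is finite-dimensional, then $r=Y_P$ for $e=0$, and $r=\chi_0\chi_yY_P$ with $y\in\C^\times$ for $e=1$.
\item If $e=2$ and the weight multiplicities of $M$ are bounded, then $r=\chi_0^2\chi_{y}\chi_{y'}Y_P$ with $y,y'\in\C^\times$.
\end{enumerate}
In each case $P$ is a monic polynomial.
\end{prop}

\subsection{Preparations}
\begin{lem}\label{lem:rat}
The series $r$ is rational and $r(u)r(1/u)=1$.
\end{lem}
\begin{proof}
Put
\[
\phi(s)=\frac{s\,(r(s)^{-1}-1)}{1-s^2},\qquad \Omega(s,t)=\frac{\phi(s)-\phi(t)}{s-t}+\phi(s)\phi(t).
\]
By \eqref{mut}, $\mu_2(qs)/\mu_1(qs)=1+(q^{-2}-s^2)\phi(s)/s$. So \eqref{EF0}, applied to the highest weight vector $\zeta$, becomes
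\[
(1-st)\,b_{21}(qs)b_{12}(qt)\zeta=-q^{-3}\eta\,(1-q^2s^2)(1-q^2t^2)\mu_1(qs)\mu_1(qt)\,\Omega(s,t)\,\zeta .
\]
The operator $b_{21}b_{12}$ factors through a finite-dimensional weight space. Hence the matrix of coefficients of $\Omega/(1-st)$ has finite rank. Then so do those of $\Omega$ and of $(\phi(s)-\phi(t))/(s-t)$. The latter is a Hankel matrix, up to finitely many entries coming from the polar part of $\phi$. By Kronecker's theorem, $\phi$ is rational.

If $\Omega(s,1/s)\ne0$, then for generic $t$ the function $\Omega(s,t)/(1-st)$ has a pole at $s=1/t$. These functions of $s$ would span an infinite-dimensional space, contradicting finite rank. So
\[
0=\Omega(s,1/s)=-\frac{s^2\big(r(s)^{-1}r(1/s)^{-1}-1\big)}{(1-s^2)^2}.\qedhere
\]
\end{proof}

For $y\in\C$, the matrix
\[
K_y(u)=\operatorname{diag}\big(u(qy-u),\;qyu-1\big)
\]
satisfies \eqref{RE}. For $y\ne0$ it is proportional to \eqref{bax} with $X$ of the form $\operatorname{diag}(0,*)$, and $y=0$ is a limit. By \eqref{mut}, its ratio is $\chi_0\chi_y$.

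For $y,y'\in\C^\times$, put $d(y,y')=d$ if $yy'=q^{2d}$ with $d\in\Z_{\ge0}$, and $d(y,y')=\infty$ otherwise. Let $L[y,y']$ denote any evaluation module $L(z)$ with $L$ irreducible, $a_1=qzy$ and $a_2=qz/y'$. It has a weight basis $x_k$, $0\le k\le d(y,y')$. Tensoring with it multiplies $r$ by $\chi_y\chi_{y'}$.

The formula for the quantum comatrix says that $\sigma(1/u)^{-1}$ is proportional to a matrix $\tl\sigma(u)$ of degree 1 in $u$, with diagonal entries
\[
\tl t_{11}(u)=u\,t_{22}(q^2/u),\qquad \tl t_{22}(u)=u\,t_{11}(q^2/u).
\]
In this section we normalize \eqref{tens} as $\tl\sigma(u)B(u)\sigma(u)$. This keeps $B(u)$ polynomial, keeps $B(\pm1)$ scalar, and multiplies $\mu_1(u)$ by a constant multiple of $(y-u/q)(y'-u/q)$.

\begin{lem}\label{lem:irr}
Let $y_1,\dots,y_k\in\C^\times$. Suppose that for each $j$ with $2j\le k$, the number $d(y_{2j-1},y_{2j})$ is minimal among all $d(y_h,y_i)$ with $2j-1\le h<i\le k$. Let $K=K_{y_k}$ if $k$ is odd, and let $K$ be $1$ or $K_0$ if $k$ is even. Then the module
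\[
L[y_1,y_2]\otimes L[y_3,y_4]\otimes\cdots\otimes\C_K
\]
is irreducible.
\end{lem}
\begin{proof}
Call a vector \emph{singular} if it is killed by $b_{21}(u)$. We first show, by induction on the number of factors, that every singular vector is proportional to the highest weight vector.

Write the module as $L[y_1,y_2]\otimes M'$. Let $\sum_{h\le j}x_h\otimes\zeta_h$ be singular, with $\zeta_j\ne0$. The operator $b_{21}(u)$ acts as
\[
\tl t_{22}t_{11}\otimes b_{21}+\tl t_{21}t_{11}\otimes b_{11}+\tl t_{22}t_{21}\otimes b_{22}+\tl t_{21}t_{21}\otimes b_{12}.
\]
The coefficient of $x_j$ shows that $\zeta_j$ is singular. By induction it is a highest weight vector of $M'$, say with series $\mu_1,\mu_2$.

Suppose that $j\ge1$. The terms containing $x_{j-1}$ give
\begin{equation}\label{sing}
\tl t_{22}t_{11}x_{j-1}\otimes b_{21}\zeta_{j-1}+\tl t_{22}t_{21}x_j\otimes(\mu_2-\mu_1)\zeta_j+(\tl\sigma\sigma)_{21}x_j\otimes\mu_1\zeta_j=0 .
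\end{equation}
On $M'$, the polynomials $b_{21}(u)$ and $\mu_2-\mu_1$ are divisible by $1-u^2$. The entry $(\tl\sigma\sigma)_{21}$ has degree at most 2 and vanishes at $u=\pm1$. So it is $1-u^2$ times its value at $0$, which is a raising generator of $U_q(\gl_2)$ up to an invertible factor. This generator does not kill $x_j$.

Divide \eqref{sing} by $1-u^2$ and put $u=q^{2j-1}/y_1$. At this point $\tl t_{22}(u)$ vanishes on $x_{j-1}$, so the first two terms disappear. Hence $\mu_1(q^{2j-1}/y_1)=0$. The nonzero roots of $\mu_1$ are $qy_3,\dots,qy_k$. So $d(y_1,y_i)=j-1$ for some $i\ge3$. But $j\le d(y_1,y_2)$, which contradicts minimality. Thus $j=0$, as claimed. In particular, every nonzero submodule contains the highest weight vector.

Since $T$ is symmetric, the transpose $B(u)^t$ makes the graded dual a module. The matrix $\tl\sigma(u)^t$ satisfies \eqref{RLL}. Up to a scalar, it is the L-operator of an irreducible evaluation module in which $(K_1,K_2,z)$ is replaced by $(K_2^{-1},K_1^{-1},q^{-2}z^{-1})$. This interchanges $y$ and $y'$. So the dual is the tensor product of the same form with each pair reversed, and it satisfies the same hypothesis. Its singular vectors are therefore proportional to the highest weight vector. This says that every lower weight space of the original module lies in the image of $b_{12}(u)$. Hence the highest weight vector generates the module.
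\end{proof}

\subsection{Proof of Proposition \ref{prop:rk1}}
By Lemma \ref{lem:rat}, $r=\chi_0^e\chi_{y_1}\cdots\chi_{y_k}$ with $y_j\in\C^\times$; a sign is accounted for by $\chi_{-1}$. Inserting $\chi_1=1$ if necessary, we may assume that $k\equiv e\pmod 2$. Order the $y_j$ as in Lemma \ref{lem:irr}, and take $K=1$, $K_{y_k}$ or $K_0$ according as $e=0$, $1$ or $2$.

The resulting irreducible module has ratio $r$. By Theorem \ref{thm:hw}, it is isomorphic to $M$ after both are multiplied by nonzero scalar series. If $M$ is finite-dimensional, then all factors $L[y,y']$ are finite-dimensional. If the multiplicities of $M$ are bounded, then at most one factor is infinite-dimensional. Each finite-dimensional factor contributes a function $Y_P$ to $r$. \qed

\section{Hecke algebra of type B and category $\cO$}\label{sec:hecke}
We return to the notation of \S\ref{sec:int}. In this section constant modules are taken for $W$, and $U=U_q(\gl_n)$ is the quantum group of $W$.

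\subsection{Two tensor spaces}
Let $\mathscr H_k$ be the Hecke algebra of type $B_k$. Its generators are $T_1,\dots,T_{k-1}$ and $X_1$, with $(X_1-\ka_+)(X_1-\ka_-)=0$. Put $X_{j+1}=T_jX_jT_j$. We use the following facts from \cite{AK,Ar}. The algebra is semisimple if $1+q^2+\dots+q^{2j-2}\ne0$ for $j\le k$ and $\ka_+\neq q^{2j}\ka_-$ for $|j|<k$. Its simple modules $S^\la$ are then labelled by bipartitions $\la=(\la^+,\la^-)$ of $k$. The module $S^\la$ has a basis of standard bitableaux, on which $X_j$ acts by the content of the $j$-th box. The content of the box $(h,i)$ of $\la^\pm$ is $\ka_\pm q^{2(i-h)}$.

The algebra $\mathscr H_k$ acts on $W^{\otimes k}\otimes\C_{X_0}$ by endomorphisms of the constant module. Write
\[
W^{\otimes k}\otimes\C_{X_0}=\bigoplus_\la E_\la\otimes S^\la .
\]
By the branching rule, $W\otimes E_\la$ is the sum of the $E_\nu$ with $\nu$ obtained by adding a box to $\la$. The operator $X$ acts on $E_\nu$ by the content of that box. Let $\mathcal P$ be the set of bipartitions in which $\la^+$ has at most $p$ rows and $\la^-$ has at most $m$ rows.

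\begin{prop}\label{prop:E}
The dimension of $E_\la$ is that of the polynomial $\gl_p\oplus\gl_m$-module labelled by $\la$. In particular, $E_\la\ne0$ if and only if $\la\in\mathcal P$. These constant modules are simple and pairwise non-isomorphic.
\end{prop}
\begin{proof}
The triples $(q,\ka_+,\ka_-)$ satisfying the semisimplicity conditions form a connected set, on which $\dim E_\la$ is constant. This set contains points with $q=1$. There the first claim is the classical Schur--Weyl duality.

Next we show that if $\mu,\nu\in\mathcal P$ and $E_\mu$ is a subquotient of $E_\nu$, then $\mu=\nu$. The joint spectrum of the operators $X$, $TXT,\dots$ on $W^{\otimes n}\otimes E_\mu$ is contained in that on $W^{\otimes n}\otimes E_\nu$. So any sequence of $n$ contents that can be added to $\mu$ within $\mathcal P$ can also be added to $\nu$. Add to $\mu$ one box in each of the $n$ rows, from top to bottom in each component. By \eqref{nonres}, a content determines its component. Within a component the exponents strictly decrease. So the boxes added to $\nu$ also lie in distinct rows, one in each. Comparing contents gives $\mu=\nu$.

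We prove simplicity by induction on $|\la|$. Let $\mu$ be $\la$ with one box removed, so that $E_\la$ is a direct summand of $W\otimes E_\mu$. Suppose that $0\ne E'\subsetneq E_\la$ is a submodule. The functor $W^*\otimes-$ is left and right adjoint to $W\otimes-$. Hence $E_\mu$ is a composition factor of both $W^*\otimes E'$ and $W^*\otimes(E_\la/E')$.

Now tensor with the one-dimensional module $\Lambda^nW$. The simple module $\Lambda^nW\otimes E_\mu$ occurs at least twice in $\Lambda^{n-1}W\otimes E_\la$. By the Pieri rule, the former is $E_{\mu'}$, where $\mu'$ is $\mu$ with a box added in each row, and the latter is a multiplicity-free sum of modules $E_\nu$. This contradicts the previous paragraph.
\end{proof}

The second tensor space is built from Verma modules. Order the basis of $W$ as $V^-,V^+$, and take the corresponding parabolic subalgebra of $U$ with Levi factor $U_q(\gl_p\oplus\gl_m)$. Thus the entries $t_{ij}$ with $e_i\in V^+$ and $e_j\in V^-$ are raising operators. Fix square roots of $\ka_\pm$. For $\la\in\mathcal P$, let $\Delta_\la$ be the parabolic Verma module on whose highest vector
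\begin{equation}\label{Delta}
K_i^2=\ka_-q^{2\la^-_i}\ \text{ for the $i$-th vector of }V^-,\qquad K_i^2=\ka_+q^{2m+2\la^+_i}\ \text{ for the $i$-th vector of }V^+ .
\end{equation}
We regard $\Delta_\la$ as a constant module through its canonical operator.

\begin{prop}\label{prop:D}
The constant modules $\Delta_\la$ are simple, pairwise non-isomorphic, and have only scalar endomorphisms. As a module over $\mathscr H_k$ and a constant module,
\[
W^{\otimes k}\otimes\Delta_\varnothing\cong\bigoplus_{\la\in\mathcal P,\ |\la|=k}\Delta_\la\otimes S^\la .
\]
\end{prop}
\begin{proof}
The central character of $\Delta_\la$ is given by the multiset of the $n$ numbers $\ka_\pm q^{2(\la_i^\pm+1-i)}$. By \eqref{nonres}, no other weight in the same coset that is dominant for the Levi factor has this central character. So the $\Delta_\la$ are simple and distinct over $U$.

The Gauss decomposition of $(\sigma^-)^{-1}\sigma^+$ recovers the $K_i^2$, and the off-diagonal entries of $\sigma^\pm$ up to Cartan factors. The $K_i^2$ separate weights. Hence submodules and homomorphisms are the same for constant modules as for $U$-modules.

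Finally, $W\otimes\Delta_\la$ has a filtration whose factors are the $\Delta_\nu$, where $\nu\in\mathcal P$ is obtained by adding a box to $\la$. The canonical operator is the double braiding. By the usual formula in terms of the Casimir element, it acts on $\Delta_\nu$ by the content of the added box. These contents are distinct, so the filtration splits. For $\la=\varnothing$ we obtain the quadratic relation for $X_1$. Iterating gives the decomposition.
\end{proof}

\subsection{The transfer}
Let $\widetilde\cC$ be the category of finite direct sums of the $\Delta_\la$. Let $\mathcal T$ be the class of modules satisfying (a)--(c) of Definition \ref{def:int}, with $\cC$ replaced by $\widetilde\cC$ and without the assumption of finite dimension. Like the class of polynomial modules, it is closed under subquotients and under $V(z)\otimes-$.

\begin{thm}\label{thm:transfer}
There is an equivalence $\Phi$ from polynomial modules to $\mathcal T$ that replaces each summand $E_\la$ by $\Delta_\la$. It preserves submodule lattices. It commutes with $V(z)\otimes-$, with multiplication by series with constant term $1$, and with multiplication by $q^2$.
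\end{thm}
\begin{proof}
By Propositions \ref{prop:E} and \ref{prop:D}, the objects $W^{\otimes k}\otimes\C_{X_0}$ and $W^{\otimes k}\otimes\Delta_\varnothing$ have the same quotient of $\mathscr H_k$ as endomorphism algebra. There are no nonzero maps between objects with different $k$. On both sides, the functor $W\otimes-$ is given by the inclusions $\mathscr H_k\subset\mathscr H_{k+1}$. The operators $X$ and $T$ are given by $X_{k+1}$ and $T_{k+1}$. So there is an equivalence $\Phi\colon\cC\to\widetilde\cC$ that commutes with $W\otimes-$, $X$ and $T$. Extend it to $\Z^l$-graded objects.

By Lemma \ref{lem:closed}, the coefficients of $B(u)$ are endomorphisms of the object $V\otimes M$. The operator $T$ on $V\otimes V\otimes M$ is built from the operator $T$ of $W$, flips involving $V^0$, and identity maps. Therefore \eqref{RE}, conditions (a)--(c), and the formula $R(u/z)B(u)R(uz)$ are all expressed inside the category, and $\Phi$ preserves them. A submodule is a subobject $S$ such that $B(u)$ preserves $V\otimes S$, so submodules correspond as well.

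It remains to treat multiplication by $q^2$. The module $(M,q^2B)$ is isomorphic to $\Lambda^nW\otimes M$, with $q^2B$ moved past $\Lambda^nW$ by the flip. On $W\otimes\Lambda^nW$ the flip is $q^{-1}$ times the braiding. The braiding and the projection onto $\Lambda^nW$ are given by elements of the Hecke algebra. So this operation also commutes with $\Phi$.
\end{proof}

If $M\in\mathcal T$, then $B(u)$ commutes with $U$. The weights of $U$ and the $\Z^l$-grading together give a $\Z^N$-grading. With this grading, the rotation $\widehat M$ lies in $\cO$ for the order $V^-,V^0,V^+$.

\section{Classification in higher ranks}\label{sec:main}
From now on the indices $1,\dots,N$ refer to the order $V^-,V^0,V^+$. So the last vector of $V^-$ has index $m$, and the first vector of $V^+$ has index $m+l+1$.

\subsection{The invariants}
\begin{lem}\label{lem:orders}
Let $M\in\mathcal T$ be irreducible. The series $\tl\mu_i$ of $\widehat M$ vanishes at $u=0$ to order exactly $2$, $1$ or $0$, according as $e_i$ lies in $V^-$, $V^0$ or $V^+$. Its leading coefficient lies in $\ka_\pm q^{2\Z}$ if $e_i\in V^\pm$.
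\end{lem}
\begin{proof}
The three diagonal blocks of $\widehat B(u)$ are divisible by $u^2$, $u$ and $1$. By \eqref{mut}, the coefficient of this power of $u$ in $\tl\mu_i$ depends only on the leading coefficient of the block containing $i$. It is $q^{2j}$ times the number $\tl\mu(0)$ computed from that leading coefficient alone, where $j$ is the number of indices in earlier blocks.

The highest weight vector $\zeta$ of $\widehat M$ is the highest vector of a summand $\Delta_\la$. The leading coefficient of the block $V^+$ is the canonical operator of $U_q(\gl_p)$. That of the block $V^-$ is the canonical operator of $U_q(\gl_m)$ plus terms ending in raising operators, which kill $\zeta$. In both cases we obtain $K_i^2$ by Proposition \ref{prop:tens}, and we conclude by \eqref{Delta}.

For $V^0$, apply Lemma \ref{lem:red} $m$ times and then Lemma \ref{lem:corner}(1) with $k=l$. The result is a module whose operator is a nonzero multiple of $uX^0+O(u^2)$. Divide by $u$ and use Lemma \ref{lem:corner}(2) together with condition (c).
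\end{proof}

Let $M$ be an irreducible integrable module. Multiply it by a power of $q^2$ to make it polynomial, apply $\Phi$, and rotate. Define $r_i(M)$ to be the ratios \eqref{mut} of the resulting module. By Theorem \ref{thm:transfer}, they depend only on the almost isomorphism class of $M$.

\begin{lem}\label{lem:base}
Equip $\Delta_\varnothing$ with $B(u)=f_\xi(0\oplus X)$. This module lies in $\mathcal T$, and the ratios of its rotation are
\[
r_i=(\chi_0\chi_{y_1})^{\delta_{i,m}}(\chi_0\chi_{y_2})^{\delta_{i,m+l}},\qquad y_1=\frac{\ka_-}{q^m\xi},\quad y_2=\frac{\xi}{q^{m+l}\ka_+}.
\]
\end{lem}
\begin{proof}
Conditions (a)--(c) are clear, with $X^0=-\xi$. Put $D_\pm=1-u\ka_\pm/\xi$. The quadratic relation for $X$ gives
\[
f_\xi(X)=f_\xi(\ka_-)+(X-\ka_-)\,\frac{1-u^2}{D_+D_-}.
\]
On the highest vector, the diagonal entries of $X$ are $\ka_-$ on $V^-$ and $q^{2m}\ka_+$ on $V^+$. So on the three blocks the series $\mu_i$ are
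\[
u^2f_\xi(\ka_-),\qquad -\xi u,\qquad f_\xi(\ka_-)+\frac{(q^{2m}\ka_+-\ka_-)(1-u^2)}{D_+D_-}.
\]
By \eqref{mut}, the series $\tl\mu_i$ are also constant on the blocks, and they equal
\[
\frac{u^2(\ka_--\xi u)}{D_-},\qquad \frac{u(\ka_-u-q^{2m}\xi)}{D_-},\qquad \frac{(\ka_-u-q^{2m}\xi)(u-q^{2m+2l}\ka_+/\xi)}{D_+D_-}.
\]
Taking ratios gives the claim.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:main}
The map $M\mapsto(r_1(M),\dots,r_{N-1}(M))$ is a bijection from the almost isomorphism classes of irreducible integrable modules onto the set of tuples
\begin{equation}\label{form}
r_i=Y_{P_i}\,(\chi_0\chi_{y_1})^{\delta_{i,m}}(\chi_0\chi_{y_2})^{\delta_{i,m+l}},\qquad 1\le i<N.
\end{equation}
Here $P_1,\dots,P_{N-1}$ are monic polynomials, $y_1,y_2\in\C^\times$, and
\begin{equation}\label{constraint}
y_1y_2\in\frac{\ka_-}{\ka_+}\,q^{\,l+2\Z}\qquad\text{if } m>0 .
\end{equation}
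Every irreducible integrable module is almost isomorphic to a subquotient of
\[
V(z_1)\otimes\dots\otimes V(z_k)\otimes\C_{K'}
\]
for some $z_j\in\C^\times$ and some scalar solution $K'(u)$ of the reflection equation.
\end{thm}
\begin{proof}
By Theorem \ref{thm:transfer} we may work with irreducible modules $M\in\mathcal T$.

\emph{Injectivity.} Suppose that two such modules have the same ratios. Then their series $\tl\mu_i$ differ by a common factor. By Lemma \ref{lem:orders} with $i=N$, this factor is a series with constant term in $q^{2\Z}$. Multiply one of the modules by a nonnegative power of $q^2$ and by a series with constant term 1, so that the $\tl\mu_i$ agree. The modules are then isomorphic by Theorem \ref{thm:hw}.

\emph{Necessity.} Let $\la$ be the highest weight of $\widehat M$, and fix $i$. Apply Lemma \ref{lem:red} $i-1$ times and then Lemma \ref{lem:corner}(1) with $k=2$. We obtain a module of rank 1 on
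\[
\bigoplus_{j\ge0}M_{\la-j\alpha_i},
\]
with ratio $r_i$. By Lemma \ref{lem:orders}, the order of $r_i$ at $0$ is $\delta_{i,m}+\delta_{i,m+l}$.

If $e_i$ or $e_{i+1}$ lies in $V^0$, this module is finite-dimensional, because only finitely many $\Z^l$-degrees occur in $M$. If both lie in $V^+$, or both in $V^-$, it is finite-dimensional because $M$ is a finite sum of parabolic Verma modules. The remaining case is $l=0$ and $i=m$. There each summand $\Delta_\nu$ of $M$ contributes at most one dimension to each $M_{\la-j\alpha_i}$, so the multiplicities are bounded. Proposition \ref{prop:rk1}, applied to the irreducible subquotient containing the highest weight vector, now gives \eqref{form}.

Let $m>0$, and let $c_i$ be the leading coefficient of $\tl\mu_i$. By \eqref{mut}, the leading coefficient of $r_1\cdots r_{N-1}$ at $u=0$ is $q^{2m+l}c_1/c_N$. By \eqref{form} it lies in $y_1y_2\,q^{2\Z}$. Together with Lemma \ref{lem:orders}, this proves \eqref{constraint}.

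\emph{Sufficiency.} Let $\nu\in\mathcal P$ consist of two rectangles, with $p$ rows of length $j_+$ and $m$ rows of length $j_-$. Lemma \ref{lem:base} applies to $\Delta_\nu$ with $\ka_\pm$ replaced by $\ka_\pm q^{2j_\pm}$. As $j_\pm\ge0$ and $\xi$ vary, we obtain every tuple \eqref{form} satisfying \eqref{constraint} in which all $P_i=1$.

By Proposition \ref{prop:tens} and \eqref{chiY}, tensoring a rotated module with $(\Lambda^iV)(z)$ multiplies $P_i$ by $x-t-t^{-1}$, where $t=q^{i-1}z$. The other data do not change. So every tuple in the theorem occurs in a tensor product of such modules with $\widehat\Delta_\nu$.

Up to a scalar series, this tensor product is a subquotient of $V(z_1)\otimes\dots\otimes V(z_k)\otimes\widehat\Delta_\nu$ for suitable $z_j$. By Lemma \ref{lem:rot}, the latter is the rotation of
\[
V(z_1)\otimes\dots\otimes V(z_k)\otimes\Delta_\nu\in\mathcal T .
\]
Hence this module has an irreducible subquotient with the prescribed ratios.

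Finally, apply $\Phi^{-1}$. The module $E_\nu$ is one-dimensional by Proposition \ref{prop:E}, so $\Delta_\nu$ corresponds to a scalar solution $K'(u)$. This proves the last assertion.
\end{proof}

The invariants of a module are the functions $r_i$. Away from the nodes $m$ and $m+l$ they determine the polynomials $P_i$. At those nodes, a factor of $P_i$ can be exchanged for a shift of a scalar, because $\chi_y\,Y_P=\chi_{q^2y}$ for $P(x)=x-qy-(qy)^{-1}$. The same ambiguity is present in the rational case \cite{MR,Lu}.

\begin{thebibliography}{CGM}
\bibitem[Ar]{Ar} S. Ariki, \emph{On the semi-simplicity of the Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$}, J. Algebra 169 (1994).
\bibitem[AK]{AK} S. Ariki, K. Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).
\bibitem[BR]{BR} S. Belliard, E. Ragoucy, \emph{The nested Bethe ansatz for `all' open spin chains with diagonal boundary conditions}, J. Phys. A 42 (2009).
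\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.
\bibitem[CGM]{CGM} H. Chen, N. Guay, X. Ma, \emph{Twisted Yangians, twisted quantum loop algebras and affine Hecke algebras of type BC}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[Ch]{Ch} I. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theoret. and Math. Phys. 61 (1984).
\bibitem[CGS]{CGS} D. Chernyak, A. Gainutdinov, H. Saleur, \emph{$U_q\mathfrak{sl}_2$-invariant non-compact boundary conditions for the XXZ spin chain}, J. High Energy Phys. (2022).
\bibitem[GG]{GG} R. Gordon, E. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).
\bibitem[GM]{GM} L. Gow, A. Molev, \emph{Representations of twisted $q$-Yangians}, Selecta Math. 16 (2010).
\bibitem[GRW]{GRW} N. Guay, V. Regelskis, C. Wendlandt, \emph{Representations of twisted Yangians of types B, C, D}, I and II, arXiv:1605.06733, arXiv:1708.00968.
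\bibitem[ILZ]{ILZ} K. Iohara, G. Lehrer, R. Zhang, \emph{Schur--Weyl duality for certain infinite dimensional $U_q(\mathfrak{sl}_2)$-modules}, preprint (2018).
\bibitem[IO]{IO} A. Isaev, O. Ogievetsky, \emph{On Baxterized solutions of reflection equation and integrable chain models}, Nuclear Phys. B 760 (2007).
\bibitem[IT]{IT} T. Ito, P. Terwilliger, \emph{The augmented tridiagonal algebra}, Kyushu J. Math. 64 (2010).
\bibitem[Ko]{Ko} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[LV]{LV} A. Lacabanne, P. Vaz, \emph{Schur--Weyl duality, Verma modules, and row quotients of Ariki--Koike algebras}, Pacific J. Math. 311 (2021).
\bibitem[Lu]{Lu} K. Lu, \emph{Twisted super Yangians of type AIII and their representations}, arXiv preprint (2023).
\bibitem[Lu26]{Lu26} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.
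\bibitem[Mo]{Mo} A. Molev, \emph{Finite-dimensional irreducible representations of twisted Yangians}, J. Math. Phys. 39 (1998).
\bibitem[MR]{MR} A. Molev, E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. 14 (2002).
\bibitem[Mu]{Mu} A. Mudrov, \emph{Characters of $U_q(gl(n))$-reflection equation algebra}, Lett. Math. Phys. 60 (2002).
\bibitem[NDS]{NDS} M. Noumi, M. Dijkhuizen, T. Sugitani, \emph{Multivariable Askey--Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. 14 (1997).
\bibitem[RV]{RV} V. Regelskis, B. Vlaar, \emph{Solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, J. Phys. A 51 (2018).
\bibitem[SSX]{SSX} Y. Shen, L. Song, R. Xiong, \emph{On weight modules over truncated shifted iYangians}, arXiv:2607.27596.
\bibitem[Sk]{Sk} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).
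\bibitem[SW]{SW} C. Su, W. Wang, \emph{Equivariant K-theory realization of the affine i-quantum group}, preprint (2024).
\bibitem[SY]{SY} C. Su, Y. Yang, \emph{Twisted Yangians and Steinberg varieties of type C}, arXiv:2603.28084.
\bibitem[Ta]{Ta} V. Tarasov, \emph{Irreducible monodromy matrices for the R-matrix of the XXZ-model and lattice local quantum Hamiltonians}, Theoret. and Math. Phys. 63 (1985).
\end{thebibliography}
\end{document}
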